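\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{result}[theorem]{Result}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\ch}{\mathbf{c}}
\newcommand{\lie}{\mathfrak{l}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title[A Schwarz lemma for the Bergman kernel]{A Schwarz lemma for the Bergman kernel and Cartan's theorem without hyperbolicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that on every complex manifold of dimension $n$, the Bergman kernel $K$, the Bergman metric $g$ and the Kobayashi--Eisenman volume $e$ satisfy $K^{n+1}\det g\leq C_n\,e^{n+2}$, where $C_n$ depends only on $n$. A similar inequality holds for integrable pluricanonical forms. This extends the measure hyperbolicity of manifolds of general type, and the extension theorem of Kobayashi--Ochiai, to arbitrary non-compact manifolds. We deduce that Cartan's uniqueness theorem holds, for all holomorphic self-maps and at all points, on any manifold whose Bergman metric is non-degenerate at a single point. Further, we prove that if a holomorphic self-map of an arbitrary pseudoconvex balanced domain is tangent to the identity at the origin, then each point and its image lie on a common entire curve.
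\end{abstract}
\maketitle

\section{Introduction and statement of main results}\label{S:intro}

By Cartan's uniqueness theorem, the identity is the only holomorphic self-map $\Psi$ of a bounded domain that satisfies $\Psi(p)=p$ and $\Psi'(p)=\I$ at some point $p$. Wu \cite{Wu} proved the same for taut manifolds, and Kobayashi \cite{Ko70} for hyperbolic manifolds. The theorem fails on the domain $S_n(\Omega)$ of $n\times n$ matrices with spectrum in a planar domain $\Omega$, but a weaker form of it survives. Ransford--White \cite{RW} showed that $\Psi$ preserves the spectrum if $\Omega$ is the unit disc $\D$ and $p=0$. Bera--Chandel--Londhe \cite{BCL} showed this when $\Omega$ omits at least $2n$ points and $p$ is diagonalizable or non-derogatory, by passing to the symmetrized product of $\Omega$, which is then hyperbolic.

All these results rest on some form of the Schwarz lemma. On an unbounded domain or a non-compact manifold, however, what one can usually construct is a supply of \emph{square-integrable} holomorphic forms. These control automorphisms, which act on them isometrically. They give no evident control of other maps, which may have infinite degree. The main purpose of this article is to prove a Schwarz lemma for such forms. We begin with the relevant definitions. All manifolds are connected and second countable, $\B^n$ is the unit ball of $\C^n$, and $J_F$ is the complex Jacobian determinant of $F$.
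\smallskip

Let $Y$ be a complex manifold of dimension $n$. A \emph{$k$-canonical form} is a holomorphic section $\sigma$ of the $k$-th power of its canonical bundle. Locally $\sigma=a\,(dy)^k$, where $dy=dy_1\wedge\dots\wedge dy_n$, and the density $|a|^{2/k}$ defines a measure $|\sigma|^{2/k}$ on $Y$. We call $\sigma$ \emph{integrable} if
\[
\|\sigma\|:=\Big(\int_Y|\sigma|^{2/k}\Big)^{k/2}<\infty .
\]
The \emph{Wronskian} of the forms $\sigma_j=a_j\,(dy)^k$, $0\leq j\leq n$, is
\[
W(\sigma_0,\dots,\sigma_n):=\det\big(a_j,\ \partial_1a_j,\ \dots,\ \partial_na_j\big)_{0\leq j\leq n}\;(dy)^{k(n+1)+1}.
\]
It does not depend on the coordinates. On domains in $\C^n$ we identify forms with their coefficients.

The integrable $1$-canonical forms make up a Hilbert space. If $\{a_j\,dy\}$ is an orthonormal basis, then $K_Y:=\sum|a_j|^2$ is the \emph{Bergman kernel}, and $g_Y:=(\partial_i\bar\partial_j\log K_Y)$, defined where $K_Y>0$, is the \emph{Bergman metric} \cite{Ko59}. This metric may be degenerate. In the same coordinates, the \emph{Kobayashi--Eisenman volume} has the density
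\[
e_Y(y):=\inf\big\{|J_F(0)|^{-2}\,:\,F:\B^n\to Y\text{ holomorphic},\ F(0)=y\big\}.
\]
One calls $Y$ \emph{measure hyperbolic} if this volume is positive on every non-empty open set; see \cite{Ko98}. Our first main result needs no assumption on $Y$ at all.

\begin{theorem}\label{T:schwarz}
Given $n,k\geq1$, there is a constant $C=C(n,k)$ with the following property. If $Y$ is a complex manifold of dimension $n$, $\sigma_0,\dots,\sigma_n$ are integrable $k$-canonical forms on $Y$, and $F:\B^n\to Y$ is holomorphic, then
\begin{equation}\label{E:schwarz}
\big|F^*W(\sigma_0,\dots,\sigma_n)(0)\big|\leq C\,\|\sigma_0\|\cdots\|\sigma_n\|.
\end{equation}
In particular, wherever $K_Y>0$,
\begin{equation}\label{E:bergman}
K_Y^{\,n+1}\det g_Y\leq C(n,1)^2\,e_Y^{\,n+2}.
\end{equation}
\end{theorem}

The kernel alone satisfies no such inequality: on a compact torus $K_Y>0$ and $e_Y\equiv0$.

We say that $Y$ is \emph{of general type} if, for some $k$, it carries integrable $k$-canonical forms whose Wronskian does not vanish identically. Equivalently, these forms give a meromorphic map of rank $n$ into a projective space. For compact $Y$ this is the usual notion. Its extension to open manifolds by means of integrable forms goes back to Sakai \cite{Sa77}. The class is a large one.

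\begin{proposition}\label{P:examples}
The following manifolds, and all domains in them, are of general type:
\begin{itemize}
\item[$a)$] any manifold whose Bergman metric is non-degenerate at one point;
\item[$b)$] any Stein manifold with a plurisubharmonic function that is bounded above, and is $\mathcal C^2$ and strictly plurisubharmonic near one point;
\item[$c)$] any pseudoconvex domain in $\C^n$ whose boundary is $\mathcal C^2$ and strictly pseudoconvex near one point;
\item[$d)$] any domain $D\subset\C^n$ with $\int_D(1+|y|)^\eps<\infty$ for some $\eps>0$;
\item[$e)$] the complement of $n+2$ hyperplanes in general position in $\mathbb P^n$.
\end{itemize}
\end{proposition}

Theorem~\ref{T:schwarz} gives both of Picard's theorems for these manifolds.

\begin{corollary}\label{C:picard}
Let $Y$ be a manifold of general type of dimension $n$.
\begin{itemize}
\item[$a)$] Outside a proper analytic subset, $e_Y$ is locally bounded away from zero. Thus $Y$ is measure hyperbolic, and $J_F\equiv0$ for every holomorphic map $F:\C\times\B^{n-1}\to Y$.
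\item[$b)$] Let $S$ be a proper analytic subset of an $n$-dimensional manifold $M$, and let $F:M\setminus S\to Y$ be holomorphic with $J_F\not\equiv0$. Then $F^*\tau$ extends meromorphically to $M$ for every integrable pluricanonical form $\tau$ on $Y$.
\end{itemize}
\end{corollary}

\begin{remark}
For compact $Y$, results of this kind are due to Griffiths \cite{Gr}, Kodaira \cite{Kod} and Kobayashi--Ochiai \cite{KO}. For complements of divisors they are due to Carlson--Griffiths \cite{CG} and Sakai \cite{Sa74,Sa77}. These works use a compactification of $Y$ to obtain a uniform curvature inequality. In our setting there need be no compactification, no complete metric and no curvature bound. To our knowledge, Theorem~\ref{T:schwarz} is new, and so is the measure hyperbolicity of arbitrary manifolds with a Bergman metric.
\end{remark}

\begin{remark}
Here are two consequences in $\C^n$. Rosay--Rudin \cite{RR} constructed holomorphic maps $F:\C^n\to\C^n$ with $J_F\not\equiv0$ whose image has finite volume. In contrast, for every such map,
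\[
\int_{F(\C^n)}(1+|y|)^\eps=\infty\quad\text{for all }\eps>0.
\]
Otherwise, by outer regularity, the image would lie in a domain as in Proposition~\ref{P:examples}$(d)$, against Corollary~\ref{C:picard}. Next, on every bounded domain $D$ we have $K_D\leq C\,e_D^{\,1+\eps}$, where $C$ depends only on $n$, $\eps>0$ and the diameter of $D$. To see this, apply \eqref{E:schwarz} to $\sigma^k,y_1\sigma^k,\dots,y_n\sigma^k$, where $\sigma$ is a $1$-canonical form of norm one and $k$ is large.
\end{remark}

We now come to Cartan's theorem. We state it in a relative form, as is natural in view of the spectral results above.

\begin{theorem}\label{T:cartan}
Let $\Psi$ be a holomorphic self-map of a complex manifold $X$. Suppose that $\Psi(p)=p$ for some $p\in X$, and that every eigenvalue of $\Psi'(p)$ equals $1$. Let $Y$ be of general type, and let $\pi:X\to Y$ be a holomorphic map that is a submersion at some point. Then
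\[
\pi\circ\Psi=\pi .
\]
In particular, if $X$ itself is of general type, then $\Psi$ is the identity map.
\end{theorem}

\begin{remark}
No condition is placed on $p$. It may lie on an entire curve, and the Bergman kernel may vanish there. For instance, one strictly pseudoconvex boundary point forces Cartan's theorem throughout an unbounded pseudoconvex domain. For automorphisms the theorem is much easier, since they preserve the norms of integrable forms. The point is that $\Psi$ is arbitrary. Taking for $\pi$ the characteristic polynomial recovers the main theorem of \cite{BCL}, with no hypothesis on the fixed matrix; see Section~\ref{S:cartan}.
\end{remark}

\begin{remark}
Full rank is needed. If $E$ is an elliptic curve, the Bergman metric of $\B^{n-1}\times E$ has rank $n-1$, and $(z,w)\mapsto(z,w+z_1^2)$ is tangent to the identity along $z_1=0$. Also, Theorem~\ref{T:cartan} does not follow from measure hyperbolicity alone, and it fails for the manifolds of Proposition~\ref{P:examples}$(b)$ if ``Stein'' is omitted; see the Appendix.
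\end{remark}

We briefly describe the proofs, which make no use of curvature.
\begin{itemize}
\item Suppose that the forms $F^*\sigma_j$ reach a large size $H$. As in Landau's proof of Bloch's theorem, we find a ball, of radius at least a small negative power of $H$, on which one of them stays of size $H$. By integrability, $F$ must cover its image a number of times that is a positive power of $H$.
\item A lower bound for the Wronskian at the origin makes the ratios of the $F^*\sigma_j$ quantitatively non-degenerate on a fixed portion of this ball. B\'ezout's theorem then bounds the valence of $F$ there by a smaller power of $H$. Hence $H$ is bounded.
\item It follows that Wronskians stay bounded under the iterates of any self-map. They take the place of the bounded coordinate functions in Cartan's own argument.
\end{itemize}

We finally turn to manifolds that need not map to any manifold of general type. For balanced domains, a form of Cartan's theorem holds with no hypothesis of size whatsoever.

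\begin{theorem}\label{T:entire}
\leavevmode
\begin{itemize}
\item[$a)$] Let $X$ be a complex manifold and let $s:\D\times X\to X$, $(z,x)\mapsto s_z(x)$, be holomorphic with $s_0$ the identity. Then for all $z\in\D$ and $x\in X$ there is a holomorphic map $g:\C\to X$ with $g(0)=x$ and $g(1)=s_z(x)$.
\item[$b)$] Let $D\subset\C^n$ be a pseudoconvex balanced domain, and let $\Psi:D\to D$ be holomorphic with $\Psi(0)=0$ and $\Psi'(0)=\I$. Then for every $x\in D$ there is a holomorphic map $g:\C\to D$ with $g(0)=x$ and $g(1)=\Psi(x)$.
\end{itemize}
\end{theorem}

In $S_n(\D)$ the characteristic polynomial is constant on entire curves, by Liouville's theorem. So part~$(b)$ extends the theorem of Ransford--White to all pseudoconvex balanced domains. By part~$(a)$, if the fibre of a holomorphic fibre bundle contains no non-constant entire curve, then the transition functions are locally constant. Royden \cite{Ro} proved this for Kobayashi hyperbolic fibres.

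Theorems~\ref{T:schwarz}, \ref{T:cartan} and \ref{T:entire} are proved in Sections~\ref{S:schwarz}, \ref{S:cartan} and \ref{S:entire} respectively.
\medskip

\noindent\textbf{Concluding remarks.} We do not know the best constant in \eqref{E:bergman}. Nor do we know whether Cartan's theorem holds on every Stein manifold without non-constant entire curves. Theorems~\ref{T:cartan} and \ref{T:entire} prove this for two classes of such manifolds.

\section{Wronskians and manifolds of general type}\label{S:prelim}

Let $w(a)$ denote the determinant in the definition of the Wronskian, where $a=(a_0,\dots,a_n)$. Column operations and the chain rule give
\[
w(ha)=h^{n+1}w(a),\qquad w(a\circ F)=J_F\cdot\big(w(a)\circ F\big).
\]
Hence $W$ is independent of the coordinates, and it commutes with pull-back by holomorphic maps between $n$-dimensional manifolds. The first identity also gives
\begin{equation}\label{E:ratio}
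w(a)=a_0^{n+1}\,J_{(a_1/a_0,\dots,a_n/a_0)}
\end{equation}
and, for any pluricanonical form $\tau$,
\begin{equation}\label{E:product}
W(\tau\sigma_0,\dots,\tau\sigma_n)=\tau^{n+1}\,W(\sigma_0,\dots,\sigma_n).
\end{equation}
By H\"older's inequality, $\|\tau\sigma\|\leq\|\tau\|\,\|\sigma\|$. So if $\tau$ and the $\sigma_j$ are integrable, then \eqref{E:product} is again a Wronskian of integrable forms.

Suppose that the Bergman metric is non-degenerate at $y$. The integrable $1$-canonical forms with vanishing $1$-jet at $y$ then have codimension $n+1$. Let $\sigma_j=a_j\,dy$, $0\leq j\leq n$, be an orthonormal basis of their orthogonal complement. At $y$ we have
\begin{equation}\label{E:gram}
K_Y^{\,n+1}\det g_Y=\det\begin{pmatrix}K_Y&\bar\partial_jK_Y\\ \partial_iK_Y&\partial_i\bar\partial_jK_Y\end{pmatrix}=|w(a)|^2 .
\end{equation}

We need the following special case of the $L^2$ existence theorem of H\"ormander and Demailly \cite{De}.

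\begin{result}\label{R:dbar}
Let $\varphi$ be plurisubharmonic on a Stein manifold $Y$ of dimension $n$. Let $v$ be a smooth $\bar\partial$-closed $(n,1)$-form with compact support in an open set where $\varphi$ is $\mathcal C^2$ and strictly plurisubharmonic. Then $v=\bar\partial\xi$ for an $(n,0)$-form $\xi$ with $\int_Y|\xi|^2e^{-\varphi}<\infty$.
\end{result}

\begin{proof}[The proof of Proposition~\ref{P:examples}]
The property passes to subdomains by restriction. Part~$(a)$ follows from \eqref{E:gram}. The argument for $(b)$ and $(c)$ is standard; compare \cite{CZ,GHH}.

$(b)$ Let $u$ be the given function. Take coordinates $y$ centred at the given point, on a neighbourhood where $u$ is $\mathcal C^2$ and strictly plurisubharmonic. Let $\chi$ be a cut-off function supported there and equal to $1$ near $0$. For large $b$, the function $\varphi=bu+(2n+2)\chi\log|y|$ is plurisubharmonic, strictly so near the support of $d\chi$, and bounded above. Given an affine function $P$, solve $\bar\partial\xi=\bar\partial(\chi P\,dy)$ by Result~\ref{R:dbar}. Then $\xi$ is square-integrable, and near $0$ it is holomorphic and vanishes to second order. So $\chi P\,dy-\xi$ is an integrable holomorphic form with $1$-jet $P$ at $0$. Now take $P=1,y_1,\dots,y_n$.

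$(c)$ Let $r$ be a strictly plurisubharmonic defining function near a small closed ball $\{|y-q|\leq\rho\}$ about the boundary point $q$. For small $\eps>0$, the function $\max(r-\eps|y-q|^2,\,-\eps\rho^2/2)$ extends by a constant to the whole domain and satisfies $(b)$.

$(d)$ Take $(dy)^k,y_1(dy)^k,\dots,y_n(dy)^k$ with $k\geq2/\eps$.

$(e)$ Put one hyperplane at infinity, and let the others be the zero sets of the affine functions $\ell_0,\dots,\ell_n$. Set $k=n+3$, $\sigma_0=(\ell_0\cdots\ell_n)^{1-k}(dy)^k$ and $\sigma_j=y_j\sigma_0$. These forms have poles of order at most $k-1$ along each of the $n+2$ hyperplanes, which cross normally. So they are integrable, and their Wronskian is non-zero by \eqref{E:ratio}.
\end{proof}

\section{Two preliminary lemmas}\label{S:lemmas}

The number of isolated zeros of a holomorphic map in several variables is not controlled by its size \cite{CS}. It is controlled if we count only the zeros at which the Jacobian is not too small. Estimates of this type are known \cite{LT}, and so is the method of comparison with a Taylor polynomial; see, for instance, \cite{BPPSS}. We prove the version that we need.

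\begin{lemma}\label{L:valence}
Let $G:\B^n\to\C^n$ be holomorphic with $|G|\leq\Lambda$, and let $T\geq1$. Then, on the set
\[
E=\{\zeta\,:\,|\zeta|<1/4,\ |J_G(\zeta)|>e^{-T}\},
\]
the map $G$ takes each value at most $CT^n$ times, where $C=C(n,\Lambda)$.
\end{lemma}

\begin{proof}
All constants depend only on $n$ and $\Lambda$. Put $\eta=e^{-T}$, fix $a\in\C^n$, and let $\zeta\in E$ satisfy $G(\zeta)=a$. The first and second derivatives of $G$ are bounded on the closed ball of radius $1/2$. Hence the least singular value of $G'(\zeta)$ is at least $c_1\eta$. For $r=c_2\eta$ with $c_2\leq1/8$ small enough, Taylor's formula gives
\[
|G(v)-a|\geq\tfrac12c_1\eta\,|v-\zeta|\qquad\text{whenever }|v-\zeta|\leq2r.
\]
So the balls of radius $r$ about the different solutions $\zeta\in E$ are disjoint, and $|G-a|\geq c_3\eta^2$ on their boundaries.

Let $P$ be the Taylor polynomial of $G$ at $0$ of degree $d$. Each homogeneous term of $G$ is bounded by $\Lambda$ on $\B^n$, so $|G-P|\leq\Lambda2^{-d}$ on the ball of radius $1/2$. Choose $1\leq d\leq C'T$ with $\Lambda2^{-d}<c_3\eta^2$. By Rouch\'e's theorem, $P-a$ has a zero in each of our balls. It has none on their boundaries, so its zeros in each ball form a compact analytic set and are isolated. By B\'ezout's inequality, $P-a$ has at most $d^n$ isolated zeros.
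\end{proof}

The first part of the next lemma is Cartan's argument, applied to tensors.

\begin{lemma}\label{L:unipotent}
Let $\psi:(\C^N,0)\to(\C^N,0)$ be a holomorphic germ such that every eigenvalue of $\psi'(0)$ equals $1$.
\begin{itemize}
\item[$a)$] Let $\omega$ be a germ of a holomorphic covariant tensor field. If each Taylor coefficient of $(\psi^m)^*\omega$ is bounded for $m\geq0$, then $\psi^*\omega=\omega$.
\item[$b)$] Let $\pi:(\C^N,0)\to(\C^n,0)$ be a holomorphic germ of generic rank $n$. Let $\theta_1,\dots,\theta_n$ be meromorphic germs at $0\in\C^n$ with $d\theta_1\wedge\dots\wedge d\theta_n\not\equiv0$. If $\theta_j\circ\pi\circ\psi=\theta_j\circ\pi$ for all $j$, then $\pi\circ\psi=\pi$.
\end{itemize}
\end{lemma}

\begin{proof}
Pull-back by $\psi$ acts on the finite-dimensional space of $q$-jets at $0$ of covariant tensor fields of a given type. It preserves the filtration by order of vanishing, and acts on the successive quotients through tensor representations of $\psi'(0)$. So it is unipotent, and the Taylor coefficients of $(\psi^m)^*\omega$ are polynomials in $m$. Bounded polynomials are constant, which gives $(a)$.

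For $(b)$, apply the same remark to the components of $\pi$. Let $R$ be the integral domain $\C[t][[x_1,\dots,x_N]]$. We obtain $u\in R^n$, vanishing at $x=0$, whose value at $t=m$ is $\pi\circ\psi^m$ for every integer $m\geq0$. If $b$ is a non-zero holomorphic germ, then $b(u)\neq0$, since its value at $t=0$ is $b\circ\pi$. So substitution of $u$ embeds the field of meromorphic germs into the field of fractions of $R$.

Write $\theta_j=b_j/b_0$. The identity $b_j(u)\,b_0(\pi)=b_0(u)\,b_j(\pi)$ holds for $t=0,1,2,\dots$, hence it holds in $R$. Thus $\partial_t(\theta_j(u))=0$, that is,
\[
\sum_{i=1}^n(\partial_i\theta_j)(u)\,\partial_tu_i=0,\qquad 1\leq j\leq n.
\]
The determinant of this system is non-zero. Therefore $\partial_tu=0$, and comparing $t=0$ with $t=1$ gives $(b)$.
\end{proof}

\section{The proof of Theorem~\ref{T:schwarz}}\label{S:schwarz}

\begin{proof}[The proof of Theorem~\ref{T:schwarz}]
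Throughout, $c$ and $C$ denote positive constants that depend only on $n$ and $k$. By homogeneity we may assume that $\|\sigma_j\|=1$ for all $j$. Replacing $F(z)$ by $F(rz)$ and letting $r\to1$, we may assume that $F$ is holomorphic near the closed ball. Write $F^*\sigma_j=f_j\,(dz)^k$, $|f|=\max_j|f_j|$ and $w=w(f_0,\dots,f_n)$. We must bound $|w(0)|$, so we may assume that
\begin{equation}\label{E:centre}
|w(0)|\geq1.
\end{equation}
Put
\[
\alpha=2kn(n+1),\qquad M=\max_{|z|\leq1}\,(1-|z|)^\alpha|f(z)|.
\]
By Cauchy's estimates it suffices to prove that $M\leq C$. We may therefore assume that $M\geq3$.
\smallskip

\noindent\textbf{Step 1: a ball on which $f$ is large.}
Let the maximum be attained at $z_0$, and put $\delta=1-|z_0|$ and $H=|f(z_0)|$. Since $H=M\delta^{-\alpha}$,
\begin{equation}\label{E:delta}
H\geq M\geq3,\qquad\delta^{-\alpha}\leq H.
\end{equation}
For $|z|\leq1-\delta/2$ we have $|f(z)|\leq2^\alpha H$. Hence, on the ball $U=\{|z|<1-3\delta/4\}$,
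\[
|\nabla f_j|\leq CH/\delta,\qquad|w|\leq CH^{n+1}\delta^{-n}\leq H^C .
\]
After renumbering, $|f_0(z_0)|=H$. For $\rho=c\delta$ with $c\leq1/4$ small enough, the ball $B=\{|z-z_0|<\rho\}$ lies in $U$, and
\begin{equation}\label{E:large}
|f_0|\geq H/2\quad\text{on }B.
\end{equation}

\noindent\textbf{Step 2: non-degeneracy on a fixed portion of $B$.}
The function $\log|w|$ is subharmonic, so \eqref{E:centre} gives $\int_U\log|w|\geq0$. Writing $\log^-t=\max(-\log t,0)$, we get
\begin{equation}\label{E:jensen}
\int_U\log^-|w|\leq\int_U\log^+|w|\leq C\log H .
\end{equation}
Define $G:\B^n\to\C^n$ by
\[
G(\zeta)=\Big(\frac{f_1}{f_0},\dots,\frac{f_n}{f_0}\Big)(z_0+\rho\zeta).
\]
Then $|G|\leq C$ by \eqref{E:large}. By \eqref{E:ratio}, $J_G(\zeta)=\rho^n\,(w/f_0^{n+1})(z_0+\rho\zeta)$, and so
\[
\log^-|J_G(\zeta)|\leq\log^-|w(z_0+\rho\zeta)|+C\log H.
\]
Together with \eqref{E:jensen}, this yields $\int_{\B^n}\log^-|J_G|\leq C\delta^{-2n}\log H$. By Chebyshev's inequality we can choose
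\[
T=C\delta^{-2n}\log H\geq1
\]
so that the open set $E$ of Lemma~\ref{L:valence} has at least half the volume of the ball of radius $1/4$. Then $E'=z_0+\rho E\subset B$ has volume at least $c\delta^{2n}$.
\smallskip

\noindent\textbf{Step 3: comparison of volumes.}
Since $f_0$ has no zeros on $B$, the map $F$ is locally biholomorphic on $B$, and $\sigma_0$ has no zeros on $F(B)$. Moreover $f_j/f_0=(\sigma_j/\sigma_0)\circ F$ on $B$. So $F(z_0+\rho\zeta)=F(z_0+\rho\zeta')$ implies $G(\zeta)=G(\zeta')$. By Lemma~\ref{L:valence}, $F$ takes each value at most $CT^n$ times on $E'$. The change of variables formula and \eqref{E:large} now give
\[
c\,H^{2/k}\delta^{2n}\leq\int_{E'}|f_0|^{2/k}
=\int_Y\#\big(F^{-1}(y)\cap E'\big)\,|\sigma_0|^{2/k}
\leq C\,\delta^{-2n^2}(\log H)^n .
\]
By \eqref{E:delta} and the choice of $\alpha$, we have $\delta^{-2n(n+1)}\leq H^{1/k}$. Therefore
\[
H^{1/k}\leq C(\log H)^n .
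\]
It follows that $M\leq H\leq C$, which proves \eqref{E:schwarz}.

Finally, let $y=F(0)$ and write $\sigma_j=a_j\,(dy)^k$ near $y$. The left side of \eqref{E:schwarz} equals $|w(a)(y)|\,|J_F(0)|^{k(n+1)+1}$. Letting $F$ vary, we obtain
\begin{equation}\label{E:density}
|w(a)|^2\leq C^2\,e_Y^{\,k(n+1)+1}\,\|\sigma_0\|^2\cdots\|\sigma_n\|^2 .
\end{equation}
With $k=1$ and \eqref{E:gram}, this gives \eqref{E:bergman} where $\det g_Y>0$. Elsewhere \eqref{E:bergman} is trivial.
\end{proof}

\begin{proof}[The proof of Corollary~\ref{C:picard}]
Fix a Wronskian $W\not\equiv0$ of integrable forms.

$(a)$ The first assertion is \eqref{E:density}, off the zero set of $W$. Now let $F:\C\times\B^{n-1}\to Y$ be holomorphic. Each point of $\C\times\B^{n-1}$ is the centre of affine images of $\B^n$ with arbitrarily large Jacobian. So \eqref{E:schwarz} gives $F^*W\equiv0$, whence $J_F\equiv0$.

$(b)$ Meromorphic sections extend across analytic sets of codimension at least two. So we may work near a point where $S=\{z_1=0\}$. By \eqref{E:product}, Theorem~\ref{T:schwarz} applies to both $W$ and $\tau^{n+1}W$. Apply it on the balls with centre $z$ and radius $|z_1|$. For a large integer $l$, it shows that
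\[
u=z_1^l\,F^*W\quad\text{and}\quad v=z_1^l\,F^*(\tau^{n+1}W)
\]
are bounded near our point. Then $(u\,F^*\tau)^{n+1}=u^nv$ is bounded too. Hence $u$ and $u\,F^*\tau$ extend holomorphically across $S$. Since $J_F\not\equiv0$, we have $u\not\equiv0$, and so $F^*\tau$ is meromorphic.
\end{proof}

\section{The proof of Theorem~\ref{T:cartan} and the case of matricial domains}\label{S:cartan}

\begin{proof}[The proof of Theorem~\ref{T:cartan}]
Let $n=\dim Y$ and $N=\dim X$. Choose integrable $k$-canonical forms $\sigma_0,\dots,\sigma_n$ on $Y$ with Wronskian $W\not\equiv0$, and put
\[
\beta_j=\sigma_j^{\,n+1}\,W,\qquad0\leq j\leq n.
\]
By \eqref{E:product}, these are Wronskians of integrable forms. They are $l$-canonical, with $l=2k(n+1)+1$. For a holomorphic map $\phi:X\to Y$, the pull-back $\phi^*\beta_j$ is a holomorphic section of $(\bigwedge^nT^*X)^{\otimes l}$. Identify a neighbourhood of $p$ with $2\B^N$, so that $p=0$.
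\smallskip

\noindent\textbf{Claim.} The coefficients of $\phi^*\beta_j$ are bounded on $\B^N$ by a constant independent of $\phi$.
\smallskip

\noindent Fix $x\in\B^N$ and write $\beta_j=b\,(dy)^l$ near $\phi(x)$. For a set $I$ of $n$ indices, let $J_I$ be the corresponding minor of $\phi'(x)$. The coefficients in question are $b(\phi(x))\,J_{I_1}\cdots J_{I_l}$. Restrict $\phi$ to the $n$-dimensional unit ball centred at $x$ in the coordinate directions $I$. Theorem~\ref{T:schwarz} then bounds $|b(\phi(x))|\,|J_I|^l$ independently of $\phi$, $x$ and $I$. Taking the largest minor proves the claim.
\smallskip

Apply the claim to $\phi=\pi\circ\Psi^m$. By Lemma~\ref{L:unipotent}$(a)$, the tensors $\pi^*\beta_j$ are invariant under $\Psi$ near $p$. Since $X$ is connected, $\pi$ is a submersion on a dense set, so the germ of $\pi^*\beta_0$ at $p$ is non-zero. Now
\[
\pi^*\beta_j=(\theta_j\circ\pi)\,\pi^*\beta_0,\qquad\text{where }\theta_j=(\sigma_j/\sigma_0)^{n+1}.
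\]
Hence $\theta_j\circ\pi\circ\Psi=\theta_j\circ\pi$ near $p$. By \eqref{E:ratio}, $d\theta_1\wedge\dots\wedge d\theta_n\not\equiv0$. Lemma~\ref{L:unipotent}$(b)$ gives $\pi\circ\Psi=\pi$ near $p$, and the identity theorem gives it on $X$.
\end{proof}

\subsection*{The case of matricial domains}
We indicate how the setting of \cite{BCL} fits in. Identify $\C^n$ with the space of monic polynomials of degree $n$. Let $\ch:S_n(\Omega)\to\C^n$ be the characteristic polynomial map, which is a submersion at matrices with distinct eigenvalues. If $\Omega$ omits distinct points $\lambda_0,\dots,\lambda_n$, then $\ch$ omits the hyperplanes $\{P:P(\lambda_j)=0\}$. By Vandermonde's formula, these and the hyperplane at infinity are in general position. So Proposition~\ref{P:examples}$(e)$ and Theorem~\ref{T:cartan} give $\ch\circ\Psi=\ch$.

\section{Preparations for the proof of Theorem~\ref{T:entire}}\label{S:prep}

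Let $s$ be as in Theorem~\ref{T:entire}$(a)$. In this section we attach a singular foliation to $s$ and prove an approximation property of its leaves. The parameter disc of $s$ is the same for all points of $X$, and this uniformity is what makes the argument work.

\subsection{The Lie algebra of the family}
For a local holomorphic function $h$, expand $h\circ s_z$ in powers of $z$. This defines a $\C[[z]]$-algebra automorphism $s^*$ of $\mathcal O_X[[z]]$ that is the identity modulo $z$. Its logarithm is a derivation, so
\begin{equation}\label{E:log}
s^*=\exp\Big(\sum_{j\geq1}z^jV_j\Big)
\end{equation}
as formal series, where the $V_j$ are holomorphic vector fields on $X$. Let $\lie_k$ be the span of $V_k$ and of the iterated brackets of the $V_j$ whose indices add up to $k$. Then $\lie=\sum_k\lie_k$ is a complex Lie algebra.

\begin{lemma}\label{L:leading}
Given $V\in\lie_k$, there are $\lambda_1,\dots,\lambda_q\in\C$ such that, in local coordinates,
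\[
s_{\lambda_1z}\circ\dots\circ s_{\lambda_qz}(x)=x+z^kV(x)+O(z^{k+1}).
\]
\end{lemma}

\begin{proof}
Work modulo $z^{k+1}$. Then $\mathfrak m=\bigoplus_{j=1}^kz^j\lie_j$ is a finite-dimensional nilpotent Lie algebra, and $\exp\mathfrak m$ is a unipotent algebraic group. The families $s_{\lambda z}$ correspond to the points of the irreducible constructible set
\[
\Gamma=\Big\{\exp\Big(\sum_{j=1}^k\lambda^jz^jV_j\Big):\lambda\in\C\Big\},
\]
which contains the identity. The Zariski closures of $\Gamma,\Gamma^2,\dots$ are irreducible and increasing, so they are eventually equal to some $\mathcal H$. This is a closed subsemigroup, hence a subgroup. For large $q$, $\Gamma^q$ contains a dense open subset of $\mathcal H$, and so $\Gamma^{2q}=\mathcal H$.

The group $\mathcal H$ is invariant under $z\mapsto\lambda z$, so its Lie algebra $\log\mathcal H$ is graded. It contains $\sum z^jV_j$, hence each $z^jV_j$, hence all of $\mathfrak m$. In particular $\exp(z^kV)\in\Gamma^{2q}$.
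\end{proof}

\subsection{The leaves}
We use the holomorphic case of a theorem of Nagano \cite{Na}.

\begin{result}\label{R:nagano}
Let $\lie$ be a complex Lie algebra of holomorphic vector fields on $X$. Then $X$ is partitioned into connected, injectively immersed complex submanifolds $L$, called leaves, such that $T_xL=\{V(x):V\in\lie\}$ for all $x\in L$.
\end{result}

Fix a leaf $L$ of our Lie algebra, and let $d=\dim L$. Holomorphy and convergence of maps into $L$ will always refer to its own manifold structure.

\begin{lemma}\label{L:leaf}
\leavevmode
\begin{itemize}
\item[$a)$] The map $s$ sends a neighbourhood of $\{0\}\times L$ in $\D\times L$ holomorphically into $L$.
\item[$b)$] Let $U\subset\C$ be a domain containing $0$. Let $f:U\to X$ be holomorphic and map a neighbourhood of $0$ holomorphically into $L$. Let $Z_1,\dots,Z_d\in\lie$ give a basis of $T_{f(0)}L$. Then, outside a closed discrete subset of $U$, $f$ is a holomorphic map into $L$ and the $Z_i(f(t))$ form a basis of $T_{f(t)}L$.
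\end{itemize}
\end{lemma}

\begin{proof}
$(a)$ A small open piece $P$ of $L$ is an embedded submanifold to which all the $V_j$ are tangent. If $h$ vanishes on $P$, then by \eqref{E:log} so does every Taylor coefficient of $h\circ s_z$.

$(b)$ By the identity theorem, $f'\wedge Z_1(f)\wedge\dots\wedge Z_d(f)=0$ on $U$. The zeros of $Z_1(f)\wedge\dots\wedge Z_d(f)$ form a closed discrete set. Off this set, $f'=\sum c_i(t)Z_i(f)$ with holomorphic $c_i$. By uniqueness for this differential equation, $f$ is locally a holomorphic map into a leaf there. The complement of the discrete set is connected, so this leaf is always $L$.
\end{proof}

\subsection{An approximation property}
The next proposition uses Euler's method, much as in Anders\'en--Lempert theory \cite{AL}, but without complete vector fields.

\begin{proposition}\label{P:euler}
Let $\mathcal K\subset\C^q$ be compact and convex, and let $U\supset\mathcal K$ be a bounded open set. Let $F$ be a holomorphic map from a neighbourhood of $\mathcal K$ into $L$. Then there are holomorphic maps $U\to X$ that send a neighbourhood of $\mathcal K$ holomorphically into $L$ and converge to $F$ uniformly on $\mathcal K$.
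\end{proposition}

\begin{proof}
Enlarge $\mathcal K$ slightly and assume that $0\in\mathcal K$. Choose finitely many fields $Z_j\in\bigcup_k\lie_k$ that span $TL$ along $F(\mathcal K)$. By Cartan's Theorem~B, $\partial_iF=\sum_ja_{ij}Z_j(F)$ with $a_{ij}$ holomorphic near $\mathcal K$. Thus $x(t)=F(t\zeta)$, $0\leq t\leq1$, solves the equation on $L$
\begin{equation}\label{E:ode}
\dot x=\sum_jc_j(t,\zeta)\,Z_j(x),\qquad x(0)=F(0),
\end{equation}
where $c_j(t,\zeta)=\sum_i\zeta_i\,a_{ij}(t\zeta)$. Replace the $a_{ij}$ by polynomials close to them on $\mathcal K$. The solution changes as little as we wish. So it suffices to approximate the time-one value of \eqref{E:ode} when the $c_j$ are polynomials.

Apply Lemma~\ref{L:leading} and substitute suitable powers of $z$ for $z$. We obtain an integer $k$, a number $r>0$ and holomorphic maps $s^j:r\D\times X\to X$ with
\[
s^j_z(x)=x+z^kZ_j(x)+O(z^{k+1}).
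\]
Lemma~\ref{L:leaf}$(a)$ holds for these maps too. Every complex polynomial is a finite sum of $k$-th powers of polynomials, because the $(k-1)$-st finite difference of $\xi^k$ is $k!\,\xi$ plus a constant. So, after repeating some of the $Z_j$, we may assume that $c_j=P_j^k$ for polynomials $P_1,\dots,P_\nu$. For $h=1/m$, define $x_0=F(0)$ and
\[
x_{i+1}=s^1_{h^{1/k}P_1(ih,\zeta)}\circ\dots\circ s^\nu_{h^{1/k}P_\nu(ih,\zeta)}(x_i),\qquad0\leq i<m.
\]
If $m$ is large, all the parameters have modulus less than $r$ for every $\zeta\in U$. Hence $\zeta\mapsto x_m$ is a holomorphic map $U\to X$. For $\zeta\in\mathcal K$, the recursion is a one-step scheme for \eqref{E:ode} on $L$ with local error $O(h^{1+1/k})$, uniformly near the compact set of exact trajectories. By the usual Gronwall estimate it stays near these trajectories, and its total error is $O(h^{1/k})$.
\end{proof}

\section{The proof of Theorem~\ref{T:entire}}\label{S:entire}

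The maps given by Proposition~\ref{P:euler} may leave $L$ away from $\mathcal K$, so we cannot simply iterate it. In one variable, however, they leave $L$ only on a discrete set. We get around this set by the gluing method of Oka theory; see \cite[Chapter~5]{Fo}, and \cite{AF} for its use on Riemann surfaces.

Let $Q\subset\C$ be a closed rectangle with sides parallel to the axes and with $0,1$ in its interior. Call $f$ \emph{admissible on $Q$} if it is a holomorphic map from a connected neighbourhood of $Q$ to $X$ that sends a neighbourhood of $0$ holomorphically into $L$.

\begin{lemma}\label{L:glue}
Let $f$ be admissible on $Q$, and let $Q'\supset Q$ be obtained by moving one side of $Q$. Then $f$ is a uniform limit on $Q$ of maps that are admissible on $Q'$ and agree with $f$ at $0$ and $1$.
\end{lemma}

\begin{proof}
If $d=0$, then $f$ is constant. So let $d\geq1$, and say that the right side is moved. Choose $Z_1,\dots,Z_d$ as in Lemma~\ref{L:leaf}$(b)$. Choose open rectangles
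\[
R_1=(a_0,a_2)\times I\supset Q,\qquad R_2=(a_1,a_3)\times I,\qquad R=R_1\cap R_2,
\]
with $a_0<a_1<a_2<a_3$, such that $f$ is holomorphic near $\overline{R}_1$, $\overline R$ lies to the right of $Q$, and $R_1\cup R_2\supset Q'$. We can also arrange that $\overline R$ misses the discrete set of Lemma~\ref{L:leaf}$(b)$.

For small $v\in\C^d$, let $F(t,v)$ be the image of $f(t)$ under the time-one flow of $\sum v_iZ_i$. For small $\eps>0$, $F$ is holomorphic near $\overline R_1\times\{|v|\leq3\eps\}$. Moreover, $(t,v)\mapsto(t,F(t,v))$ maps a neighbourhood of $\mathcal K=\overline R\times\{|v|\leq3\eps\}$ biholomorphically onto an open subset of $\C\times L$. Proposition~\ref{P:euler} therefore gives a holomorphic map $G:R_2\times\{|v|<3\eps\}\to X$ with
\[
G(t,v)=F\big(t,v+\gamma(t,v)\big)\qquad(t\in R,\ |v|<2\eps),
\]
where $\gamma$ is holomorphic and $\sup|\gamma|$ is as small as we wish.

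There are bounded linear operators $T_i:H^\infty(R)^d\to H^\infty(R_i)^d$ such that $T_1c-T_2c=c$ on $R$ and $T_1c$ vanishes at $0$ and $1$. Indeed, let $\chi$ be a smooth function of $\operatorname{Re}t$ that equals $0$ near $(-\infty,a_1]$ and $1$ near $[a_2,\infty)$. Let $u$ be the Cauchy transform of $c\,\bar\partial\chi$ over $R$, minus the affine function of $t$ that agrees with this transform at $0$ and $1$. Take $T_1c=\chi c-u$ and $T_2c=(\chi-1)c-u$.

If $\sup|\gamma|$ is small, then by Cauchy's estimates $c\mapsto\gamma(\cdot,T_2c)$ is a contraction of the closed ball of radius $\sup|\gamma|$ in $H^\infty(R)^d$. Let $c$ be its fixed point. On $R$ we have
\[
G(t,T_2c(t))=F\big(t,T_2c(t)+c(t)\big)=F(t,T_1c(t)).
\]
So the two outer expressions define a holomorphic map on $R_1\cup R_2$. It is admissible on $Q'$, it is close to $f$ on $Q$, and it agrees with $f$ at $0$ and $1$.
\end{proof}

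\begin{proof}[The proof of Theorem~\ref{T:entire}]
Let $f$ be admissible on some $Q$. Apply Lemma~\ref{L:glue} repeatedly, moving the four sides in turn so as to exhaust $\C$. Make the errors summable in a complete Riemannian metric on $X$. The limit is a holomorphic map $g:\C\to X$ with $g(0)=f(0)$ and $g(1)=f(1)$.

$(a)$ Let $L$ be the leaf through $x$. By Lemma~\ref{L:leaf}$(a)$, the map $f(t)=s_{tz}(x)$ is admissible on a thin rectangle about $[0,1]$.

$(b)$ We have $D=\{\mu<1\}$, where the Minkowski function $\mu$ is plurisubharmonic because $D$ is pseudoconvex; see \cite{JP}. For $y\in D$, the function $t\mapsto\mu(\Psi(ty)/t)$ is subharmonic on $\D$ and less than $1/|t|$, hence at most $1$. This gives $\mu\circ\Psi\leq\mu$. Therefore $s_z(y)=\Psi(zy)/z$ defines a holomorphic map $\D\times D\to D$, and $s_0=\Psi'(0)$ is the identity. Given $x\in D$, the map $f(t)=\Psi(tx)/t$ is holomorphic on $\{t:|t|\mu(x)<1\}\supset\overline\D$ and takes values in $D$. It equals $s_t(x)$ near $0$. So it is admissible, for the leaf through $x$, on a thin rectangle about $[0,1]$. Finally, $f(0)=x$ and $f(1)=\Psi(x)$.
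\end{proof}

\section{Appendix: a domain on which Cartan's theorem fails}

Consider the domain
\[
X=\{(z,w+tz^2)\,:\,z,w\in\D,\ t\in\mathbb R\}\subset\C^2 .
\]
The map $(z,w)\mapsto(z,w+z^2)$ is an automorphism of $X$ that is tangent to the identity at the origin. Each slice $z=\text{const}$ is a strip or a disc, so $X$ contains no non-constant entire curve. For $z\neq0$, use the coordinates $(z,\zeta)$ with $\zeta=w/z^2$, in which $X$ is given by $|z|<1$ and $|\operatorname{Im}\zeta|<|z|^{-2}$. By the Schwarz lemma, maps $\B^2\to X$ with centre near such a point have $z$ bounded away from $0$ on a fixed smaller ball. There $\operatorname{Im}\zeta$ is bounded, so their derivatives at the centre are bounded. Hence $X$ is measure hyperbolic.

The function $u=(\operatorname{Im}(w\bar z^2))^2+16|z|^2$ is smooth and bounded on $X$. For $z\neq0$ it equals $|z|^8(\operatorname{Im}\zeta)^2+16|z|^2$, so $u_{\zeta\bar\zeta}=|z|^8/2>0$ and
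\[
u_{z\bar z}\,u_{\zeta\bar\zeta}-|u_{z\bar\zeta}|^2=8|z|^8\big(1-|z|^6(\operatorname{Im}\zeta)^2\big)>0 .
\]
Thus $u$ is plurisubharmonic on $X$, and strictly so off $\{z=0\}$. By Theorem~\ref{T:cartan}, $X$ is nevertheless not of general type.

\end{document}
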